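\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{On the Specht modules in the free LAnKe: a linear bound on their distance from a rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A LAnKe, or Filippov algebra, is an $n$-ary analogue of a Lie algebra. Let $\rho_{n,k}$ be the representation of the symmetric group on the multilinear part of the free LAnKe with $k$ brackets. We prove, for all $n$ and $k$, that the Young diagram of every irreducible summand of $\rho_{n,k}$ differs from the rectangle with $n-1$ rows and $k$ columns by $O(k)$ boxes, with an absolute implied constant. The bound known before was quadratic in $k$, and the linear order is optimal. It follows that every summand has at least $(1-O(1/n))k$ columns. We also show that every number of columns from $\frac{n-1}{n+1}k+1$ to $k$ occurs. This determines, up to a constant factor, the width of the range in which a conjecture of Friedmann, Hanlon and Wachs holds. We deduce bounds for the multiplicities and the dimension of $\rho_{n,k}$.
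\end{abstract}

\maketitle

\section{Introduction}
Vector spaces are over a field $\mathbb{K}$ of characteristic zero, and $n\ge 2$.

Filippov \cite{Fi} introduced a generalization of Lie algebras in which the bracket has $n$ arguments. Its history and its uses in physics are surveyed in \cite{AI}.

\begin{defn}[\cite{Fi,FHSW}]
A \textit{LAnKe} (or \textit{Filippov algebra}) is a vector space with a skew-symmetric $n$-linear bracket such that
\begin{equation}\label{GJI}
[[x_1,\dots,x_n],y_1,\dots,y_{n-1}]=\sum_{i=1}^n[x_1,\dots,x_{i-1},[x_i,y_1,\dots,y_{n-1}],x_{i+1},\dots,x_n].
\end{equation}
\end{defn}

Let $k\ge1$ and $m=(n-1)k+1$. In the free LAnKe on $m$ generators, the bracketed words that use each generator once have $k$ brackets. Their span affords a representation $\rho_{n,k}$ of the symmetric group $\mathfrak{S}_m$. We call a partition $\lambda$ of $m$ a \textit{constituent} of $\rho_{n,k}$ if the Specht module $S^\lambda$ is a summand of $\rho_{n,k}$. A constituent has at most $k$ columns \cite[Section 3.1]{FHW}.

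The problem of decomposing $\rho_{n,k}$ was posed by Friedmann, Hanlon, Stanley and Wachs \cite{FHSW}, who proved that $\rho_{n,2}\simeq S^{(2^{n-1},1)}$. The case $n=2$ is a theorem of Kra\'skiewicz and Weyman \cite{KW}. The case $k=3$ was settled by Friedmann, Hanlon and Wachs \cite{FHW} and by Maliakas and Stergiopoulou \cite{MS1}, and the case $k=4$ in \cite{FHW,MS2}. For general $n$ and $k$ these papers prove the following.

\begin{enumerate}
\item[(i)] We have $\rho_{n,k}\simeq\beta_{n,k}\oplus\gamma_{n,k}$, where $\beta_{n,k}$ arises from $\rho_{n-1,k}$ by placing a row of length $k$ on top of each diagram, and the diagrams in $\gamma_{n,k}$ have fewer than $k$ columns \cite[Theorem 1.5]{FHW}.
\item[(ii)] If $n\ge k$, then $\gamma_{n,k}=0$ \cite{FHW,MS2}.
\item[(iii)] For $k\ge3$, the module $\rho_{n,k}$ is a quotient of the skew Specht module of shape $(k^{n-1},k-1,\dots,1)/(k-1,\dots,2)$ \cite{MS2}.
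\end{enumerate}

By (iii), a constituent has at least $\min(n,k)$ columns. The next conjecture says that the number of columns is subject to no other restriction.

\begin{conj}[{\cite[Conjecture 1.6]{FHW}}]\label{conjFHW}
If $n\le j<k$, then $\gamma_{n,k}$ has a summand with exactly $j$ columns.
\end{conj}

Our aim is to locate the constituents of $\rho_{n,k}$ for all $n$ and $k$. Put
\[a(\lambda)=\lambda_n+\lambda_{n+1}+\cdots.\]
A constituent $\lambda$ is obtained from the rectangle $(k^{n-1})$ by deleting $a(\lambda)-1$ boxes and adding $a(\lambda)$ boxes. When $n\ge k$, the skew Specht module in (iii) has summands for which $a(\lambda)$ is about $k^2/4$. The main result is that for $\rho_{n,k}$ itself the right order is linear.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all $n\ge2$ and $k\ge1$, every constituent $\lambda$ of $\rho_{n,k}$ satisfies
\[a(\lambda)\le Ck.\]
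For all $n,k\ge2$ there is a constituent with $a(\lambda)=k-1$.
\end{thm}

In the next two theorems $C$ is the same constant. The first treats the whole region $n<k$, which is left open by (ii).

\begin{thm}\label{columns}
Let $n\ge2$ and $k\ge1$.
\begin{enumerate}
\item Every constituent of $\rho_{n,k}$ has at least $\bigl(1-\frac{C}{n-1}\bigr)k$ columns.
\item For every integer $j$ with $\frac{n-1}{n+1}k+1\le j\le k$, some constituent of $\rho_{n,k}$ has exactly $j$ columns.
\end{enumerate}
\end{thm}

Thus for $k>n$ the largest number of columns that a constituent can lack is of order $k/n$. Conjecture \ref{conjFHW} holds for $k-j\le \frac{2k}{n+1}-1$ and fails for $k-j>\frac{Ck}{n-1}$. In particular, when $n$ is large and $k$ is much larger, it fails for almost all $j$.

\begin{thm}\label{dimension}
Let $f_{n,k}$ be the number of standard Young tableaux of shape $(k^{n-1})$. The sum of the multiplicities of the Specht modules in $\rho_{n,k}$ is at most $k^{2Ck}$, and
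\[f_{n,k}\le\dim\rho_{n,k}\le m^{3Ck}f_{n,k}.\]
For each fixed $n$,
\[1\le\liminf_{k\to\infty}\frac{\log\dim\rho_{n,k}}{k\log k}\le\limsup_{k\to\infty}\frac{\log\dim\rho_{n,k}}{k\log k}\le 3C.\]
\end{thm}

For comparison, $\log m!\sim(n-1)k\log k$ when $n$ is fixed.

We do not obtain the full decomposition of $\rho_{n,k}$. The constant $C$ is effectively computable, but the value given by the proof is very large. Consequently the upper bounds above carry no information for small $n$, such as $n=3$.

As in \cite{MS1,MS2}, we work with the general linear group. Skew Howe duality attaches to a constituent an irreducible $\mathfrak{gl}_k$-module, with one index for each bracket, and we estimate its Casimir eigenvalue. An operator of the same kind, a sum of transpositions, is used in \cite[Section 2]{FHW}. Our estimate combines two further ideas. One is an adaptation of M.~Hall's straightening of Lie words \cite{Ha}. The other is to compare a sum of two-body operators with its restrictions to subsystems, a device familiar from spectral gap estimates such as \cite{CCL}.

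Section 2 contains notation and standard facts. In Section 3 we straighten bracketed words. In Section 4 we prove the Casimir estimate (Theorem \ref{casimir}). The three theorems above are deduced in Section 5.

\section{Preliminaries}
The module $\rho_{n,k}$ is defined over $\mathbb{Q}$, so its multiplicities do not depend on $\mathbb{K}$. From now on $\mathbb{K}=\R$. We write $[k]=\{1,\dots,k\}$, and $\lambda'$ is the conjugate of a partition $\lambda$.

\subsection{The free LAnKe and Weyl modules}
Let $V$ be a finite dimensional vector space and $G=GL(V)$. Let $F=F(V)$ be the free LAnKe on a basis of $V$. Elements of $V$ are called \textit{letters}. We have $F=\bigoplus_{k\ge0}F_k$, where $F_k$ is spanned by the words with $k$ brackets and $F_0=V$. Let $K_\lambda$ be the Weyl module for $G$ of highest weight $\lambda$. By Schur--Weyl duality, if $\lambda$ has at most $\dim V$ rows, then the multiplicity of $K_\lambda$ in $F_k$ equals that of $S^\lambda$ in $\rho_{n,k}$.

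We have $\rho_{n,2}\simeq S^{(2^{n-1},1)}$ \cite[Theorem 1.3]{FHSW}, and this partition has only $n$ rows. This gives the following.

\begin{lem}\label{alt}
In any LAnKe, the alternating sum of $[[u_1,\dots,u_n],u_{n+1},\dots,u_{2n-1}]$ over the permutations of any $n+1$ or more of its arguments is zero.
\end{lem}

A special case is the well known identity \cite[Appendix 1]{AI}
\begin{equation}\label{exchange}
[[u_1,\dots,u_n],y,z_1,\dots,z_{n-2}]=\sum_{i=1}^n[[u_1,\dots,u_{i-1},y,u_{i+1},\dots,u_n],u_i,z_1,\dots,z_{n-2}].
\end{equation}

\subsection{Skew Howe duality and Casimir operators}\label{howe}
For a finite set $I$ let $\E_I=\E_I(V)$ be the exterior algebra of $V\otimes\R^I$. The Lie algebra $\mathfrak{gl}(\R^I)$ acts on $\E_I$ by derivations that commute with $G$. Its matrix unit $E_{ij}$ moves a letter from the $j$th copy of $V$ to the $i$th. The weight space of weight $b=(b_i)_{i\in I}$ is
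\[\Lambda(b)=\bigotimes_{i\in I}\Lambda^{b_i}V.\]
This identification depends on an ordering of $I$, but only through a sign.

Put $e_{ij}=E_{ij}$ for $i\ne j$, and $e_{ii}=E_{ii}-(n-1)$. The $e_{ij}$ have the same commutation relations as the $E_{ij}$. Fix a basis of $V$ and declare the resulting monomial basis of $\E_I$ to be orthonormal. Then $e_{ji}$ is the adjoint of $e_{ij}$. For $J\subseteq I$ define
\[\Omega_J=\sum_{i,j\in J}e_{ij}e_{ji}.\]
This operator preserves weights, and on $\E_I=\E_J\otimes\E_{I\setminus J}$ it acts on the first factor only. The Casimir operator $\Omega_I$ commutes with all $e_{ij}$. Hence $\Omega_J$ and $\Omega_I-\Omega_J$ are commuting positive semidefinite operators.

\begin{defn}
For a partition $\lambda$ of $(n-1)k+1$ with at most $k$ columns, put $\eta_i=\lambda'_i-(n-1)$ for $i\in[k]$, and
\[\Omega(\lambda)=\sum_{i=1}^k\eta_i^2+\sum_{1\le i<j\le k}(\eta_i-\eta_j).\]
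Let $\omega_n(k)$ be the maximum of $\Omega(\lambda)$ over the constituents $\lambda$ of $\rho_{n,k}$.
\end{defn}

Suppose $|I|=k$. Skew Howe duality \cite{Ho} says that the $K_\lambda$-isotypic component of $\E_I$ is the tensor product of $K_\lambda$ with the irreducible $\mathfrak{gl}_k$-module of highest weight $\lambda'$. With respect to the $e_{ij}$ this highest weight is $\eta$. Therefore $\Omega_I$ acts on the component as the scalar $\Omega(\lambda)$.

\subsection{Two lemmas on root vectors}
Let $H$ be a finite dimensional $\mathfrak{gl}_k$-module with an inner product for which $e_{ji}$ is the adjoint of $e_{ij}$.

\begin{lem}\label{sl2}
Let $v\in H$ be a vector of weight $(\nu_1,\dots,\nu_k)$, and let $i\neq j$. If $|\nu_i-\nu_j|\le2$ and $e_{ij}^{d+1}v=0$, then $\|e_{ij}v\|^2\le d(d+3)\|v\|^2$.
\end{lem}
\begin{proof}
Put $h=\nu_i-\nu_j$, and consider the copy of $\mathfrak{sl}_2$ generated by $e_{ij}$ and $e_{ji}$. Write $v$ as an orthogonal sum $\sum_{t\ge0}v_t$, where $v_t$ lies in the isotypic component of highest weight $h+2t$. The hypothesis gives $v_t=0$ for $t>d$. Finally $e_{ji}e_{ij}v_t=t(h+t+1)v_t$.
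\end{proof}

\begin{lem}\label{triangle}
Let $i,l,j$ be distinct and $v\in H$. If $e_{il}^{a+1}v=0$ and $e_{lj}^{b+1}v=0$, then $e_{ij}^{a+b+1}v=0$.
\end{lem}
\begin{proof}
The elements $e_{il},e_{lj},e_{ij}$ span the nilradical $\mathfrak n$ of a Borel subalgebra of $\mathfrak{sl}_3$. Consider the irreducible $\mathfrak{sl}_3$-module whose lowest weight has the values $-a$ and $-b$ on the two simple coroots. By \cite[Section 21.4]{Hu}, the annihilator in $U(\mathfrak n)$ of its lowest weight vector is the left ideal generated by $e_{il}^{a+1}$ and $e_{lj}^{b+1}$. The lowest weight has the value $-(a+b)$ on the coroot belonging to $e_{ij}$. So $e_{ij}^{a+b+1}$ lies in this left ideal.
\end{proof}

\section{Straightening bracketed words}
In this section we show that each constituent is detected by words of one particularly convenient shape.

\subsection{Inner derivations}
For $s\ge1$, let $\fa_s$ be the span of the operators on $F$ of the form
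\[z\mapsto[x_1,\dots,x_{n-2},u,z],\qquad x_1,\dots,x_{n-2}\in V,\quad u\in F_{s-1}.\]
Part (1) of the next lemma is a variant of \cite[Proposition 3.1]{FHW}.

\begin{lem}\label{inner}
\begin{enumerate}
\item If $u_i\in F_{k_i}$ for $1\le i\le n-1$, then the operator $z\mapsto[u_1,\dots,u_{n-1},z]$ lies in $\fa_s$, where $s=1+\sum k_i$.
\item If $X\in\fa_s$ and $Y\in\fa_t$, then $XY-YX\in\fa_{s+t}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix $s$ and use descending induction on $\max k_i$. If at most one $k_i$ is positive, the claim follows from skew symmetry. Otherwise we may assume that $k_2=\max k_i$ and that $u_1=[p_1,\dots,p_n]$ with homogeneous $p_i$. By (\ref{exchange}),
\[[u_1,u_2,u_3,\dots,u_{n-1},z]=\sum_{i=1}^n[[p_1,\dots,p_{i-1},u_2,p_{i+1},\dots,p_n],p_i,u_3,\dots,u_{n-1},z].\]
In each summand the first argument has more than $k_2$ brackets, so the induction hypothesis applies.

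(2) By (\ref{GJI}), $X$ is a derivation. Its commutator with $z\mapsto[u_1,\dots,u_{n-1},z]$ is therefore $z\mapsto\sum_i[u_1,\dots,Xu_i,\dots,u_{n-1},z]$. Now apply (1).
\end{proof}

\subsection{Trees}
By a \textit{tree} we mean a planar binary tree. It is either empty or an ordered pair $T=(T',T'')$ of trees joined at a new vertex, the root. Its number of vertices is $|T|=|T'|+|T''|+1$. A \textit{subtree} always consists of a vertex and all its descendants. A tree is \textit{sorted} if $|S'|\le|S''|$ for each of its subtrees $S=(S',S'')$.

A word of empty shape is a letter. A word of shape $T=(T',T'')$ is an element
\[[x_1,\dots,x_{n-2},u',u''],\]
where the $x_i$ are letters and $u',u''$ are words of shapes $T',T''$. So the vertices of $T$ are the brackets of the word. If the vertex $i$ has $c_i$ children, then $b_i=n-c_i$ of its arguments are letters, and
\begin{equation}\label{weights}
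n-2\le b_i\le n.
\end{equation}
Inserting letters into these places from left to right defines a map of $G$-modules
\[w_T:\Lambda(b)\to F_{|T|}.\]
We denote its image by $F_T$. By Lemma \ref{inner}(1) we have $F_k=\sum_s\fa_sF_{k-s}$. By induction and skew symmetry, $F_k$ is the sum of the $F_T$ over the sorted trees $T$ with $k$ vertices.

\begin{defn}\label{order}
For nonempty sorted trees $R,S$ of the same size, we write $R\prec S$ if one of the following holds:
\begin{enumerate}
\item $|R'|>|S'|$;
\item $|R'|=|S'|$ and $R''\prec S''$;
\item $R''=S''$ and $R'\prec S'$.
\end{enumerate}
Let $F_{\prec S}$ be the sum of the $F_R$ with $R\prec S$.
\end{defn}

This is a total order on the sorted trees of a given size. Replacing a subtree of a sorted tree by one that precedes it produces a sorted tree that precedes the original. We will also use the following consequence of clause (1):
\begin{equation}\label{split}
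[x_1,\dots,x_{n-2},u,u']\in F_{\prec S}\quad\text{if } u\in F_p,\ u'\in F_{p'},\ p+p'+1=|S|,\ \min(p,p')>|S'|.
\end{equation}
To see this, expand $u$ and $u'$ into words of sorted shapes, and interchange them if $p>p'$.

Let $i$ be a vertex of a sorted tree, and let $(S',S'')$ be the subtree with root $i$. Put
\[s(i)=|S'|+1,\qquad h(i)=|S''|.\]
The \textit{factor} at $i$ consists of $i$ and the vertices of $S'$. It has $s(i)$ vertices, and once filled with letters it defines an operator in $\fa_{s(i)}$. If $S''$ is nonempty, its root is the \textit{successor} of $i$.

A \textit{segment} is a sequence of vertices $i_1,\dots,i_r$ in which each is the successor of the one before. A word whose shape is the subtree with root $i_1$ has the form $X_1\cdots X_rz$, where $X_t\in\fa_{s(i_t)}$ comes from the factor at $i_t$ and $z\in F_{h(i_r)}$. The segment is \textit{free} if $h(i_r)\ge s(i_1)$.

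To \textit{rearrange} a free segment is to permute its factors, keeping the names of all vertices. The result is a tree on the same vertex set. Since $h(i_r)\geq 1$, every vertex keeps its number of children, so the weight $b$ does not change.

\subsection{The first tree that detects a constituent}\label{first}
Fix a constituent $\lambda$ of $\rho_{n,k}$, take $\dim V\ge m$, and fix a nonzero map of $G$-modules $\pi:F_k\to K_\lambda$. Let $T$ be the first sorted tree with $k$ vertices, in the order $\prec$, such that $\pi(F_T)\ne0$. Thus $\pi(F_{\prec T})=0$. We name the vertices of $T$ by the elements of $[k]$.

\begin{lem}\label{hall}
Let $j$ be a child of $i$ in $T$. Then $s(j)\le s(i)$. If $j$ is not the successor of $i$, then $s(j)\le s(i)/2$.
\end{lem}
\begin{proof}
If $j$ is not the successor, the subtree with root $j$ is sorted and has $s(i)-1$ vertices. Hence $s(j)-1\le(s(i)-2)/2$, as claimed.

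Suppose that $j$ is the successor and $s(j)>s(i)$. Let $S$ be the subtree with root $i$. A word of shape $S$ has the form $XYz$, where $X\in\fa_{s(i)}$, $Y\in\fa_{s(j)}$, and $z$ has $h(j)\ge s(j)-1\ge s(i)$ brackets. Write
\[XYz=Y(Xz)+(XY-YX)z.\]
By Lemma \ref{inner}(2), both summands are linear combinations of elements $[x_1,\dots,x_{n-2},u,u']$ in which $u$ and $u'$ each have at least $s(i)>|S'|$ brackets. By (\ref{split}) we obtain $F_S\subseteq F_{\prec S}$. Hence $F_T\subseteq F_{\prec T}$, contrary to the choice of $T$.
\end{proof}

\begin{lem}\label{rearrange}
Let $\widetilde T$ be obtained from $T$ by rearranging free segments that lie in pairwise disjoint subtrees. Then $\pi\circ w_{\widetilde T}=\pi\circ w_T$.
\end{lem}
\begin{proof}
Consider first a single free segment $i_1,\dots,i_r$. Put $s_t=s(i_t)$, and let $S_t$ be the subtree of $T$ with root $i_t$. By Lemma \ref{hall} we have $s_1\ge\dots\ge s_r$. We claim that
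\begin{equation}\label{perm}
X_{\sigma(1)}\cdots X_{\sigma(r)}z-X_1\cdots X_rz\in F_{\prec S_1}
\end{equation}
for all $X_t\in\fa_{s_t}$, $z\in F_{h(i_r)}$ and $\sigma\in\mathfrak S_r$.

Commute adjacent operators repeatedly, using Lemma \ref{inner}(2). This expresses the difference in (\ref{perm}) as a linear combination of elements
\[Y_1\cdots Y_pz,\qquad p<r,\quad Y_t\in\fa_{\tau_t},\quad \tau_1\ge\dots\ge\tau_p,\]
where the partition $\tau$ is obtained from $(s_1,\dots,s_r)$ by merging parts. So $\tau$ strictly dominates $(s_1,\dots,s_r)$. If $l$ is the first index at which they differ, then $\tau_l>s_l$.

The element $Y_l\cdots Y_pz$ has $|S_l|$ brackets. It is a linear combination of elements $[x_1,\dots,x_{n-2},u,u']$ in which $u$ has $\tau_l-1\ge s_l$ brackets and $u'$ has at least $h(i_r)\ge s_1\ge s_l$ brackets. By (\ref{split}) it lies in $F_{\prec S_l}$. For $t<l$ we have $Y_t\in\fa_{s_t}$, and Definition \ref{order}(2) gives $\fa_{s_t}F_{\prec S_{t+1}}\subseteq F_{\prec S_t}$. This proves (\ref{perm}).

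Now apply (\ref{perm}) to each of the segments and expand by multilinearity. The difference $w_{\widetilde T}-w_T$ takes values in the span of words whose shapes arise from $T$ by replacing one or more disjoint subtrees by preceding ones. These words lie in $F_{\prec T}$, which $\pi$ annihilates.
\end{proof}

\section{A result for Weyl modules}
The purpose of this section is to prove the following estimate.

\begin{thm}\label{casimir}
There is an absolute constant $C$ such that $\omega_n(k)\le Ck^2$ for all $n\ge2$ and $k\ge1$.
\end{thm}

The proof has four steps.

(a) We write $\Omega(\lambda)$ as a sum of $k^2$ nonnegative terms, one for each pair of vertices of $T$ (see (\ref{sum})).

(b) We show that each term is $O(\log^2k)$ (Proposition \ref{log}).

(c) We bound the sum of the terms within a suitable set of vertices by a value of $\omega_n$ at a smaller argument (Lemma \ref{prune}).

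(d) We average (c) over many sets of about $k/2$ vertices, and use (b) for the few vertices that these sets miss. This gives a recursion with summable errors.

\subsection{The vector attached to a tree}
We keep $\lambda$, $\pi$ and $T$ as in Section \ref{first}. Let
\[H=\Hom_G(\E_{[k]},K_\lambda).\]
We let $e_{ij}$ act on $H$ by $v\mapsto v\circ e_{ji}$. This makes $H$ a $\mathfrak{gl}_k$-module, and $\Omega_J$ acts by $v\mapsto v\circ\Omega_J$. Choose any inner product on $K_\lambda$ and give $H$ the Hilbert--Schmidt inner product. Then $e_{ji}$ is the adjoint of $e_{ij}$ on $H$. By Section \ref{howe}, $\Omega_{[k]}$ acts on $H$ as the scalar $\Omega(\lambda)$.

For any tree $R$ on the vertex set $[k]$, let $v_R\in H$ be the map $\pi\circ w_R$, extended by zero to the other weight spaces of $\E_{[k]}$. It is a weight vector, with $e_{ii}v_R=(b_i-n+1)v_R$. We have $v_T\ne0$. Rescale $\pi$ so that $v=v_T$ has norm $1$. Then
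\begin{equation}\label{sum}
\Omega(\lambda)=\sum_{i,j\in[k]}\|e_{ij}v\|^2,\qquad\langle v,\Omega_Jv\rangle=\sum_{i,j\in J}\|e_{ij}v\|^2\quad(J\subseteq[k]).
\end{equation}

\subsection{A bound for each pair of vertices}
\begin{lem}\label{adjacent}
If $i$ and $j$ are adjacent vertices of a tree $R$ on $[k]$, then $e_{ij}^3v_R=0$.
\end{lem}
\begin{proof}
The map $e_{ij}^3v_R=v_R\circ E_{ji}^3$ can be nonzero only on the weight space with $b_i+3$ letters in position $i$ and $b_j-3$ letters in position $j$. On that space, $w_R\circ E_{ji}^3$ distributes the $b_i+3$ letters between the brackets $i$ and $j$ in an alternating way. One of these two brackets is an argument of the other, and $b_i+3\ge n+1$ by (\ref{weights}). So the result is zero by Lemma \ref{alt}.
\end{proof}

Put $L(k)=304(1+\log_2k)^2$.

\begin{prop}\label{log}
We have $\|e_{ij}v\|^2\le L(k)$ for all $i,j\in[k]$. In particular, $\omega_n(k)\le k^2L(k)$ for all $n$.
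\end{prop}
\begin{proof}
For $i=j$ the norm is at most $1$ by (\ref{weights}). For $i\ne j$, let $d(i,j)$ be the least $d\ge0$ such that $e_{ij}^{d+1}v=e_{ji}^{d+1}v=0$, and put $d(i,i)=0$. By Lemma \ref{triangle}, $d$ satisfies the triangle inequality. By Lemma \ref{adjacent}, adjacent vertices of $T$ have $d(i,j)\le2$. Any two vertices of a free segment become adjacent after a rearrangement, which does not change $v$ by Lemma \ref{rearrange}. So they also have $d(i,j)\le2$.

Consider the path from the root of $T$ to a given vertex. Group its vertices $i$ according to the value of $\lfloor\log_2s(i)\rfloor$. There are at most $1+\log_2k$ groups. By Lemma \ref{hall}, each group consists of consecutive vertices of the path and is a segment.

Let $i_1,\dots,i_r$ be the group with value $t$. If $r\ge4$, then
\[h(i_{r-2})\ge s(i_{r-1})+s(i_r)\ge2^{t+1}>s(i_1).\]
So the segment $i_1,\dots,i_{r-2}$ is free, and $d(i_1,i_r)\le6$. The last inequality is clear if $r\le3$. Passing to the next group costs at most $2$.

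Thus every vertex is within distance $8(1+\log_2k)$ of the root, and $d(i,j)\le D:=16(1+\log_2k)$ for all $i,j$. By (\ref{weights}) and Lemma \ref{sl2} we get $\|e_{ij}v\|^2\le D(D+3)\le L(k)$. The last statement follows from (\ref{sum}), since $\lambda$ was an arbitrary constituent.
\end{proof}

\subsection{Pruning}
\begin{lem}\label{prune}
Let $R$ be a tree on $[k]$, and let $J\subseteq I\subseteq[k]$. Suppose that $I$ contains the root, the parent of each of its other vertices, and every child of every vertex in $J$. Then
\[\langle v_R,\Omega_Jv_R\rangle\le\omega_n(|I|)\,\|v_R\|^2.\]
\end{lem}
\begin{proof}
Put $\theta=\omega_n(|I|)$. Let $R_I$ be the tree obtained from $R$ by deleting the vertices outside $I$. Let $V'\supseteq V$ be obtained by adjoining one new letter for each maximal deleted subtree. A vertex $j\in J$ has the same number $b_j$ of letters in $R_I$ as in $R$. Let
\[P\subseteq\bigotimes_{j\in J}\Lambda^{b_j}V\]
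be the sum of the eigenspaces of $\Omega_J$ with eigenvalue greater than $\theta$.

Take $p\in P$, and let $y$ be any filling of the vertices in $I\setminus J$ of $R_I$ by letters from $V'$. Then $p\otimes y\in\E_I(V')$ is a sum of eigenvectors of $\Omega_J$ with eigenvalues greater than $\theta$. Since $\Omega_I-\Omega_J$ is positive semidefinite and commutes with $\Omega_J$, it is also a sum of eigenvectors of $\Omega_I$ with eigenvalues greater than $\theta$. By Section \ref{howe}, it lies in the sum of the $GL(V')$-isotypic components indexed by partitions $\xi$ with $\Omega(\xi)>\theta$. None of these occurs in $F_{|I|}(V')$. Hence
\[w_{R_I}(p\otimes y)=0.\]

Now choose $y$ to have the new letters in the places of the deleted subtrees, and arbitrary letters from $V$ elsewhere. Apply the homomorphism $F(V')\to F(V)$ that fixes $V$ and sends each new letter to an arbitrary word whose shape is the corresponding deleted subtree. We find that $w_R$ vanishes on $P\otimes\bigotimes_{i\notin J}\Lambda^{b_i}V$. Therefore $v_R$ is a sum of eigenvectors of $\Omega_J$ in $H$ with eigenvalues at most $\theta$, and the lemma follows.
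\end{proof}

\subsection{Proof of Theorem \ref{casimir}}
For real $x\ge1$ put
\[g(x)=\sup\{\omega_n(j)/j^2: n\ge2,\ 1\le j\le x\}.\]
By Proposition \ref{log} we have $g(x)\le L(x)$. We must show that $g$ is bounded. Let $q=\lceil k^{1/4}\rceil$, and assume that $k$ is large enough that $q\ge3$ and $k>q^2$.

\medskip
\noindent\textbf{Step 1. We cut $T$ into blocks.} Let $B$ be the set of vertices $i$ with $s(i)>q$. By Lemma \ref{hall}, $B$ contains the parent of each of its vertices other than the root. Each vertex of $B$ has two children, and the subtree at each child has at least $q$ vertices. So the complement of $B$ consists of $|B|+1$ disjoint subtrees, each with at least $q$ vertices. We call them \textit{bases}. It follows that $|B|\le k/q$.

Call a base \textit{large} if it has more than $q^2$ vertices. There are at most $k/q^2$ large bases. In a large base, follow successors from its root, and let $Z$ be the last subtree encountered that has at least $q$ vertices. Every factor in a base has at most $q$ vertices, so $q\le|Z|<2q$. The vertices passed before reaching $Z$ form a segment. This segment is free, because $|Z|\ge q$.

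The \textit{blocks} are the bases that are not large, together with the factors of these segments. They are pairwise disjoint, and each has at most $q^2$ vertices. The set $N$ of vertices in no block is the union of $B$ and the subtrees $Z$. Hence
\begin{equation}\label{exceptional}
|N|\le\frac kq+2q\cdot\frac k{q^2}=\frac{3k}q.
\end{equation}

\medskip
\noindent\textbf{Step 2. We bound the sum over half of the blocks.} Distribute the blocks among $2q$ groups, always adding the next block to a group with the fewest vertices. The sizes of the groups then differ by at most $q^2$, so each has at most $k/(2q)+q^2$ vertices. Choose any $q$ of the groups, and let $J$ be the set of their vertices. Thus $|J|\le k/2+q^3$.

In each large base, rearrange the segment so that the factors contained in $J$ come first, that is, nearest to the root. Call the resulting tree $\widetilde T$. By Lemma \ref{rearrange} we have $v_{\widetilde T}=v$.

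Let $I$ consist of $B$, of $J$, and of one more vertex from each large base of $\widetilde T$. This extra vertex is the first vertex outside $J$ that is reached by following successors from the root of the base. Then $\widetilde T$, $I$ and $J$ satisfy the hypotheses of Lemma \ref{prune}, and
\[|I|\le\kappa:=\frac k2+q^3+\frac{2k}q.\]
By Lemma \ref{prune} and (\ref{sum}),
\begin{equation}\label{half}
\sum_{i,j\in J}\|e_{ij}v\|^2\le\kappa^2g(\kappa).
\end{equation}

\medskip
\noindent\textbf{Step 3. We average.} Choose the $q$ groups uniformly at random. Any vertices $i,j\notin N$, distinct or not, both lie in $J$ with probability at least
\[\frac{q(q-1)}{2q(2q-1)}=\frac{q-1}{4q-2}.\]
All terms in (\ref{half}) are nonnegative. Taking expectations therefore gives
\[\sum_{i,j\notin N}\|e_{ij}v\|^2\le\Bigl(4+\frac2{q-1}\Bigr)\kappa^2g(\kappa).\]
By (\ref{exceptional}), at most $6k^2/q$ pairs $(i,j)$ involve a vertex of $N$. For these we use Proposition \ref{log}. From (\ref{sum}) we obtain
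\begin{equation}\label{recursion}
\frac{\Omega(\lambda)}{k^2}\le\Bigl(4+\frac2{q-1}\Bigr)\frac{\kappa^2}{k^2}\,g(\kappa)+\frac{6L(k)}q.
\end{equation}

\medskip
\noindent\textbf{Step 4. We solve the recursion.} The right hand side of (\ref{recursion}) depends on neither $n$ nor $\lambda$. We have $\kappa/k=\frac12+O(k^{-1/4})$ and $L(k)/q=O(k^{-1/4}\log^2k)$. Hence there is an absolute constant $k_0$ such that, for all $k\ge k_0$ and all $n$,
\[1+\frac{\omega_n(k)}{k^2}\le\bigl(1+k^{-1/5}\bigr)\bigl(1+g(2k/3)\bigr).\]
Put $x_t=(3/2)^tk_0$. If $x_t<k\le x_{t+1}$, then $2k/3\le x_t$. It follows that
\[1+g(x_{t+1})\le\bigl(1+x_t^{-1/5}\bigr)\bigl(1+g(x_t)\bigr).\]
So $g$ is bounded above by
\[C=\bigl(1+L(k_0)\bigr)\prod_{t\ge0}\bigl(1+x_t^{-1/5}\bigr),\]
and the product converges. \qed

\section{LAnKes and Specht modules}
In this section $C$ is the constant of Theorem \ref{casimir}.

\subsection{Proof of Theorem \ref{main}}
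Let $\lambda$ be a constituent of $\rho_{n,k}$, and put $a=a(\lambda)$. The sequence $\eta_i=\lambda'_i-(n-1)$ is weakly decreasing and has sum $1$. Let $c$ be the number of its positive terms. These terms have sum $a$, and the remaining terms have sum $1-a$. Therefore
\[\Omega(\lambda)\ge\sum_{i\le c}\eta_i^2+\sum_{i\le c<j}(\eta_i-\eta_j)\ge c+(k-c)a+c(a-1)=ka.\]
Theorem \ref{casimir} now gives $a\le Ck$.

For the second statement let $k\ge2$. By \cite{KW}, the multiplicity of $S^\xi$ in $\rho_{2,k}$ is the number of standard tableaux of shape $\xi$ whose major index is congruent to $1$ modulo $k+1$. For $\xi=(2,1^{k-1})$ the major indices are $\binom{k+1}2-j$ with $1\le j\le k$. These represent all residues except that of $\binom{k+1}2$, which is not $1$. So $\xi$ is a constituent of $\rho_{2,k}$. By statement (i) of the Introduction, $(k^{n-2},2,1^{k-1})$ is a constituent of $\rho_{n,k}$. It has $k-1$ boxes below row $n-1$. \qed

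\subsection{Constituents given by the vector product}\label{vector}
Let $W=\R^{n+1}$ with its standard inner product $(\,,\,)$. The vector product, defined by
\[([z_1,\dots,z_n],z)=\det(z_1,\dots,z_n,z),\]
makes $W$ a LAnKe \cite{Fi}. The polynomial maps $W^{n+1}\to W$ form a LAnKe $A$ under the pointwise bracket. Let $x_1,\dots,x_{n+1}\in A$ be the projections, and take $V$ to be their span.

The group $G$ acts on $A$ by linear substitutions of the $x_i$, and the homomorphism $F(V)\to A$ is a map of $G$-modules. Let $A_k$ be the image of $F_k$. Suppose that a nonzero element of $A_k$ is homogeneous in each $x_i$ and invariant under the substitutions $x_i\mapsto x_i+cx_j$ with $j<i$. Then it is a highest weight vector, and its multidegree is a constituent of $\rho_{n,k}$. The number of columns of this constituent is the degree in $x_1$.

Put
\[\Delta=\det(x_1,\dots,x_{n+1}),\qquad\Gamma_r=\det\bigl((x_i,x_j)\bigr)_{i,j\le r},\qquad y_i=(-1)^{n+1-i}[x_1,\dots,\widehat{x_i},\dots,x_{n+1}],\]
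and let $D$ be the operator $z\mapsto[x_1,\dots,x_{n-1},z]$. Each of $\Delta$, $\Gamma_r$, $x_1$, $y_{n+1}$ and $D$ is invariant under the above substitutions.

\begin{lem}\label{vectorlemma}
\begin{enumerate}
\item We have $\Delta^{n-1}A_r\subseteq A_{r+n+1}$ for all $r\ge0$.
\item For $r\ge1$, the space $A_r$ contains a highest weight vector $p_r$ of weight $(r^{n-1},1)$.
\item For $r\ge0$, the space $A_{n+1+r}$ contains a highest weight vector $p'_r$ of degree $n+r$ in $x_1$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to verify identities at points where $\Delta\ne0$. The inner product $(y_i,x_j)$ equals $\Delta$ if $i=j$ and is zero otherwise. Hence $\det(y_1,\dots,y_{n+1})=\Delta^n$. Comparing inner products with the $y_j$, we get
\begin{equation}\label{dual}
[y_1,\dots,\widehat{y_i},\dots,y_{n+1}]=\pm\Delta^{n-1}x_i.
\end{equation}
The left hand side has $n+1$ brackets. Substituting it for one occurrence of a letter $x_i$ in a word proves (1).

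The vectors $y_n,y_{n+1}$ are a basis of the plane orthogonal to $x_1,\dots,x_{n-1}$. On this plane $D$ acts as $\sqrt{\Gamma_{n-1}}$ times a rotation through a right angle. So $p_r=D^{r-1}y_{n+1}$ is nonzero, which proves (2).

We also have $D^2y_{n+1}=-\Gamma_{n-1}y_{n+1}$. The coefficient of $y_n$ in $Dy_{n+1}$ is
\[(Dy_{n+1},x_n)/\Delta=-(y_{n+1},y_{n+1})/\Delta=-\Gamma_n/\Delta.\]
Together with (\ref{dual}) this gives
\begin{align*}
p'_{2t}&:=[y_2,\dots,y_{n-1},y_n,D^{2t}y_{n+1}]=\pm\Gamma_{n-1}^t\Delta^{n-1}x_1,\\
p'_{2t+1}&:=[y_2,\dots,y_{n-1},y_{n+1},D^{2t+1}y_{n+1}]=\pm\Gamma_{n-1}^t\Gamma_n\Delta^{n-2}x_1.
\end{align*}
These are highest weight vectors with the required numbers of brackets and degrees in $x_1$. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{columns}}
(1) Each of the first $n-1$ rows of a constituent $\lambda$ is shorter than $k$ by at least $k-\lambda_1$. Hence
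\[(n-1)(k-\lambda_1)\le a(\lambda)-1\le Ck\]
by Theorem \ref{main}.

(2) Put $e=k-j$. The hypothesis says that $e\ge0$ and $k\ge(n+1)(e+1)/2$. Let $t=\lceil e/2\rceil$ and $r=k-(n+1)t$.

If $e=2t$, then $r\ge1$. By Lemma \ref{vectorlemma}, the element $\Delta^{(n-1)t}p_r$ is a highest weight vector in $A_k$. Its degree in $x_1$ is $(n-1)t+r=k-2t=j$.

If $e=2t-1$, then $t\ge1$ and $r\ge0$. The element $\Delta^{(n-1)(t-1)}p'_r$ is a highest weight vector in $A_k$. Its degree in $x_1$ is $(n-1)(t-1)+n+r=k-2t+1=j$. \qed

\subsection{Proof of Theorem \ref{dimension}}
The words whose shape is a path span $F_k$ \cite[Proposition 3.1]{FHW}. So $F_k$ is a quotient of a tensor product of $k$ exterior powers of $V$. By skew Howe duality, the multiplicity of a constituent $\lambda$ is at most the dimension of the irreducible $\mathfrak{gl}_k$-module $M_\eta$ of highest weight $\eta$.

Let $U$ be the natural $\mathfrak{gl}_k$-module. The positive entries of $\eta$ have sum $a=a(\lambda)$ and the others have sum $1-a$. Hence $M_\eta$ is a summand of $U^{\otimes a}\otimes(U^*)^{\otimes(a-1)}$. Put $a_0=\lfloor Ck\rfloor$. Since $a\le a_0$ and $U\otimes U^*$ contains the trivial module, $M_\eta$ is a summand of $U^{\otimes a_0}\otimes(U^*)^{\otimes(a_0-1)}$. Distinct constituents give non-isomorphic modules $M_\eta$. Thus the sum of all multiplicities is at most $k^{2a_0-1}\le k^{2Ck}$.

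Let $\xi=(\lambda_1,\dots,\lambda_{n-1})$. By the branching rule, $S^\lambda$ is a summand of the module induced from $S^\xi$ to $\mathfrak S_m$. Also $\dim S^\xi\le f_{n,k}$, because $\xi$ is contained in $(k^{n-1})$. Hence
\[\dim S^\lambda\le m^{a}f_{n,k}\le m^{Ck}f_{n,k}.\]
As $k\le m$, we obtain $\dim\rho_{n,k}\le m^{3Ck}f_{n,k}$. By Lemma \ref{vectorlemma}(2), the partition $(k^{n-1},1)$ is a constituent, and this gives $\dim\rho_{n,k}\ge f_{n,k}$.

Finally, fix $n$. We have $f_{n,k}\le(n-1)^m$ and $\log m\sim\log k$, which yields the bound on the upper limit. Placing a row on top of a diagram does not decrease the dimension of the Specht module. So statement (i) of the Introduction gives $\dim\rho_{n,k}\ge\dim\rho_{2,k}=k!$, which yields the bound on the lower limit. \qed

\end{document}
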